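\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
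\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{The Blocks of the Double Burnside Algebra of a $p$-Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the category of complex biset functors on finite $p$-groups. It is a product of semisimple blocks and of copies of a single zigzag block, one copy for each primitive Dirichlet character of $p$-power conductor. This gives the dimension of every evaluation of every simple $p$-biset functor, and the Morita type of the double Burnside algebra of every finite $p$-group. Along the way we classify the blocks of Knop's category $\Rep(GL_{t}(\F_{q}))$. As for the partition algebra, they are separated by a central element which acts by a supersymmetric polynomial in contents.
\end{abstract}

\section{Introduction}

\subsection*{Background}

For finite groups $G$ and $H$, let $\C B(H,G)$ be the complexified Grothendieck group of finite $(H,G)$-bisets. These are the morphism spaces of the biset category, and $\C B(G,G)$ is the \emph{double Burnside algebra} of $G$. A \emph{$p$-biset functor} is a linear functor from the biset category of finite $p$-groups to complex vector spaces. Bouc \cite{Bouc96, Bouc10} showed that the simple ones are indexed by pairs $(H,V)$, where $H$ is a $p$-group and $V$ is a simple $\C\Out(H)$-module. The simple $\C B(P,P)$-modules are the non-zero evaluations $S_{H,V}(P)$ of these simple functors. Two basic problems are to compute these evaluations and to describe how the simple functors are linked.

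A good deal is known. The algebra $\C B(G,G)$ is semisimple exactly when $G$ is cyclic \cite{Barker08, Bouc10}, and for cyclic groups it was described by Boltje and Danz \cite{BD13}. Webb \cite{Webb10} proved that biset functors in characteristic zero form a highest weight category, and computed decomposition matrices for groups of small order. Bouc, Stancu and Th\'evenaz \cite{BST13} expressed $\dim S_{H,V}(G)$ through the rank of a bilinear form, and Rognerud \cite{Rog19} studied when $\C B(G,G)$ is quasi-hereditary. For $p$-groups, the closest results are due to Bouc. In \cite{Bouc18} he split the category of $p$-biset functors into factors indexed by the so-called atoric $p$-groups, and in \cite{Bouc21} he computed the evaluations of $S_{H,V}$ when $V$ is trivial. To our knowledge the blocks, and a closed formula for general $V$, have not been found, even on elementary abelian groups.

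A second problem turns out to be closely related. Knop \cite{Knop07} constructed categories $\Rep(GL_{t}(\F_{q}))$, which interpolate the complex representations of $GL_{n}(\F_{q})$ in the way that Deligne's $\Rep(S_{t})$ interpolates those of $S_{n}$ (see also \cite{EH22}). He showed that they are semisimple unless $t=q^{n}$ for some $n\geq 0$. The blocks of $\Rep(S_{t})$ were described by Comes and Ostrik \cite{CO11}, following the work of Martin \cite{Martin96} on partition algebras. We know of no such description for Knop's categories.

\subsection*{From Partition Algebras to Bisets}

Creedon \cite{Creedon20} proved that the supersymmetric polynomials in the normalised Jucys-Murphy elements are central in the partition algebra. He recorded their eigenvalues as a ratio of products over contents, and showed that cancellation in this ratio recovers Martin's $\delta$-pairs, and hence the blocks. We carry this method over to Knop's category, with each content $c$ replaced by $q^{c}$. Since expansions in base $q$ are unique, the first elementary supersymmetric polynomial already detects the cancellation. So we only have to construct the analogue of the sum of the Jucys-Murphy elements. (Central series with content eigenvalues for the groups $GL_{n}(\F_{q})$ themselves appear in \cite{HLS26}.)

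Let $\mathcal{Z}$ be the linear category with objects $0,1,2,\dots$, generated by arrows $a_{i}:i\to i+1$ and $b_{i}:i+1\to i$, with relations
\[ a_{i+1}a_{i}=0,\qquad b_{i}b_{i+1}=0,\qquad b_{0}a_{0}=0,\qquad b_{i+1}a_{i+1}=-a_{i}b_{i}. \]
We call it the \emph{zigzag category}. It describes every non-semisimple block of $\Rep(S_{t})$ by \cite{CO11}. Our results are the following.
\begin{itemize}
\item[(1)] The non-semisimple blocks of Knop's category at $t=q^{n}$ are indexed by the irreducible representations of $GL_{n}(\F_{q})$, and each is described by $\mathcal{Z}$ (\emph{\Cref{LinearBlocks}}).
\item[(2)] The non-semisimple blocks of $p$-biset functors are indexed by the primitive Dirichlet characters of $p$-power conductor, and each is described by $\mathcal{Z}$. We list their simple functors explicitly (\emph{\Cref{BisetBlocks}}).
\item[(3)] There is a closed formula for $\dim S_{H,V}(P)$ for all $p$-groups $H,P$ and all $V$ (\emph{\Cref{DimFormula}}). It determines $\C B(P,P)$ up to isomorphism, and this algebra always has finite representation type (\emph{\Cref{DoubleBurnside}}).
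\end{itemize}
The part of (2) concerning elementary abelian groups is the case $t=q=p$ of (1). The other $p$-groups are handled by a trace argument. We work over $\C$ throughout, and do not treat non-nilpotent groups.

Several of our tools are borrowed. The category of relations, with its orthogonal basis, is Knop's, and its connection with bisets is due to Boltje and Danz. Lifting to a generic parameter follows Comes and Ostrik. The trace argument adapts the classical criterion for a block to have defect zero.

Section 2 defines the category of relations and compares it with the biset category. Section 3 constructs the central element and computes its eigenvalues. Section 4 finds semisimple blocks, and Section 5 describes the non-semisimple ones and proves the results above.

\section{Definitions}

We treat two settings at once. In the \emph{linear setting}, a ``group'' is a finite-dimensional $\F_{q}$-vector space, subgroups are subspaces, and homomorphisms are linear. In the \emph{$p$-group setting}, a group is a finite $p$-group and $q=p$. In both we write $|G|=q^{\ell(G)}$. The Frattini subgroup is $\Phi(G)$, which is trivial in the linear setting. The letter $\mu$ always denotes a M\"obius function.

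\subsection{The Category of Relations} \
\vspace{2mm}

For $R\leq H\times G$, let $\pr_{1}R\leq H$ and $\pr_{2}R\leq G$ be the projections. Put $\ker_{1}R=\{h \mid (h,1)\in R\}$ and $\ker_{2}R=\{g \mid (1,g)\in R\}$, and let $R^{\dagger}\leq G\times H$ be the opposite relation. For $R\leq J\times H$ and $S\leq H\times G$, let $R*S\leq J\times G$ be the composite relation.

\begin{defn}
Let $A$ be a commutative $\C$-algebra and $t\in A$. The category $\cT(A,t)$ has an object $[G]$ for each group $G$. The module $\Hom([G],[H])$ is free over $A$ on the subgroups of $H\times G$, and
\[ RS=t^{\ell(\ker_{2}R\,\cap\,\ker_{1}S)}\,R*S. \]
A homomorphism $\pi:G\to H$ is identified with its graph $\{(\pi(g),g)\}$.
\end{defn}

In the linear setting, the additive Karoubi envelope of $\cT(\C,t)$ is Knop's category $\Rep(GL_{t}(\F_{q}))$.

For $n\geq 0$, let $F_{n}(R):\C[G^{n}]\to\C[H^{n}]$ be the $0/1$ matrix with support $R^{n}$. Counting middle terms shows that $F_{n}$ respects composition when $t=q^{n}$. The elements
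\[ \{R\}=\sum_{S\leq R}\mu(S,R)\,S \]
form a second basis, and $F_{n}\{R\}$ is the $0/1$ matrix supported on the $n$-tuples which generate $R$. So $F_{n}$ is injective on a given morphism space once $n$ is large. Hence an identity over $\C[t]$ holds as soon as it holds under $F_{n}$ for all large $n$. We refer to this as \emph{interpolation}. It shows, for instance, that composition is associative.

For $T\leq G$ let $j_{T}=\{(g,g)\mid g\in T\}\in\End([G])$, and put $e_{G}=\{j_{G}\}$. Then $F_{n}(e_{G})$ is the projection onto the generating tuples of $G$. So $e_{G}$ is an idempotent which commutes with $\Aut(G)$, and $e_{G}j_{T}=0$ for $T<G$.

Define a linear form on $\End([G])$ by $\tr(R)=t^{\ell(R\cap j_{G})}$. Under $F_{n}$ it becomes the matrix trace. By interpolation $\tr(fg)=\tr(gf)$, so $\tr$ extends to sums and summands of objects. Counting generating tuples with the Burnside basis theorem gives
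\[ \tr\big(\{R\}\{S\}^{\dagger}\big)=\begin{cases}\varphi_{R}(t)&R=S\\ 0&R\neq S\end{cases},\qquad \varphi_{R}(t)=t^{\ell(\Phi(R))}\prod_{0\leq i<\ell(R/\Phi(R))}(t-q^{i}). \tag{Eq1} \]

\subsection{Indecomposable Objects} \
\vspace{2mm}

Fix $n\geq 0$, and put $\cO=\C[[\hbar]]$ and $\K=\C((\hbar))$. Let $\cT_{\C}$ be the additive Karoubi envelope of $\cT(\C,q^{n})$. Let $\cT_{\cO}$ and $\cT_{\K}$ be the envelopes over $\cO$ and $\K$ with $t=q^{n}+\hbar$. All three are Krull-Schmidt categories. Morphism spaces in $\cT_{\cO}$ are free, and reduce modulo $\hbar$ to those of $\cT_{\C}$.

The category $\cT_{\K}$ is semisimple. Indeed, for large $m$ the functor $F_{m}$ identifies the endomorphism algebra of a given sum of objects $[G]$, at $t=q^{m}$, with a complex matrix algebra closed under conjugate transposition. This is semisimple, so the discriminant of the algebra over $\C[t]$ is a non-zero polynomial.

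A \emph{label} is an isomorphism class of pairs $\lambda=(G,V)$, where $V$ is a simple $\C\Aut(G)$-module. Its \emph{order} is $|G|$. Choose a primitive idempotent $\varepsilon_{V}\in\C\Aut(G)$ with $\C\Aut(G)\varepsilon_{V}\cong V$, and let $M(\lambda)$ be the image of $\varepsilon_{V}e_{G}$ on $[G]$.

\begin{lem} \label{Indecs}
In each of the three categories, the indecomposable objects are in bijection with the labels. The one with label $\lambda$ is a summand of $M(\lambda)$ of multiplicity one, and all other indecomposable summands of $M(\lambda)$ have labels of smaller order.
\end{lem}

\begin{proof}
A relation $R$ factors, with coefficient $1$, through the group $\pr_{2}R/\ker_{2}R\cong\pr_{1}R/\ker_{1}R$. For a composite through $J$, this group is a subquotient of $J$. So the ideal $I_{G}\subset\End([G])$ of morphisms factoring through smaller groups is spanned by the relations which are not automorphisms, and the quotient by $I_{G}$ is the group algebra of $\Aut(G)$.

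An indecomposable summand of $[G]$ has a local endomorphism ring. Hence its idempotent lies in $I_{G}$ exactly when it is a summand of some $[H]$ with $|H|<|G|$. By lifting of idempotents, the remaining indecomposable summands correspond to the simple modules $V$. If such an object is also a summand of $[H]$ with $|H|=|G|$, then some relation between $G$ and $H$ does not factor through a smaller group, so $H\cong G$. Finally $\varepsilon_{V}e_{G}\equiv\varepsilon_{V}$ modulo $I_{G}$.
\end{proof}

We write $X(\lambda)$ for the indecomposable object of $\cT_{\cO}$ and for its reduction to $\cT_{\C}$. We write $\Delta(\lambda)$ for the simple object of $\cT_{\K}$. Its endomorphism algebra is a division algebra with quotient $\K$, so it is $\K$. The \emph{constituents} of an object $X$ of $\cT_{\cO}$ are the simple summands of $\K\otimes X$. Thus $X(\lambda)$ has $\Delta(\lambda)$ as a constituent once, and its other constituents have smaller order.

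A \emph{section} of $G$ is a pair $(T,N)$ with $N\trianglelefteq T\leq G$. If $(H,W)$ is a label and $T/N\cong H$, we write $W_{T/N}$ for $W$ transported to $\Aut(T/N)$.

\begin{lem} \label{Mults}
There are isomorphisms of $\K\Aut(G)$-modules
\[ \Hom(\Delta(H,W),[G])\cong\bigoplus_{T/N\cong H}\K\otimes W_{T/N},\qquad e_{G}\Hom(\Delta(H,W),[G])\cong\bigoplus_{G/N\cong H}\K\otimes W_{G/N}, \]
where $\Aut(G)$ permutes the summands as it permutes the sections. In particular, the multiplicity of $\Delta(H,W)$ in $M(G,V)$ is the multiplicity of $V$ in $\bigoplus_{G/N\cong H}W_{G/N}$.
\end{lem}

\begin{proof}
Let $Q$ be the quotient of $\Hom([H],[G])$ by the morphisms factoring through groups smaller than $H$. By semisimplicity, $\Hom(\Delta(H,W),[G])\cong Q\otimes_{\Aut(H)}W$. By the previous proof, $Q$ has a basis of relations $\{(g,\pi(g))\mid g\in T\}$, where $T\leq G$ and $\pi:T\to H$ is onto. The group $\Aut(H)$ permutes this basis freely, and the orbits are the sections $(T,\ker\pi)$. This gives the first isomorphism.

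Let $Q'$ be spanned by the basis elements with $T<G$. Such an element is fixed by $j_{T}$, so $e_{G}Q'=0$. Also $e_{G}$ acts as the identity on $Q/Q'$. Hence $e_{G}Q\cong Q/Q'$, which gives the second.
\end{proof}

\subsection{Bisets} \
\vspace{2mm}

Take the $p$-group setting with $n=1$. The space $\C B(H,G)$ has a basis of transitive bisets $(H\times G)/R$, where $R$ runs over subgroups up to conjugacy. Let $\iota_{G}\in\C\Aut(G)$ be the average of the inner automorphisms. The first part of the next statement is essentially in \cite{BD13}.

\begin{prop} \label{BisetEmbedding}
The assignments $G\mapsto\iota_{G}[G]$ and $(H\times G)/R\mapsto\frac{|H|}{|R|}\iota_{H}R\,\iota_{G}$ embed the biset category of $p$-groups fully faithfully in $\cT_{\C}$. The indecomposable summands of the objects $\iota_{G}[G]$ are the $X(H,V)$ such that $\Inn(H)$ acts trivially on $V$.
\end{prop}

\begin{proof}
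The element $\iota_{H}R\,\iota_{G}$ is the average of the conjugates of $R$, so the assignment is bijective on morphism spaces. Let $R\leq J\times H$ and $S\leq H\times G$, and let $S_{h}$ be the conjugate of $S$ by $(h,1)$. Counting triples in $J\times H\times G$ gives
\[ |R*S_{h}|\cdot|\ker_{2}R\cap\ker_{1}S_{h}|=|\ker_{1}R|\cdot|\ker_{2}S|\cdot|\pr_{2}R\cap\pr_{1}S_{h}|. \]
Since $t=p$, the product of the images of the two bisets is
\[ \frac{|J|}{|R||S|}\sum_{h\in H}|\ker_{2}R\cap\ker_{1}S_{h}|\,\iota_{J}(R*S_{h})\iota_{G}=\sum_{h\in H}\frac{|\pr_{2}R\cap\pr_{1}S_{h}|}{|\pr_{2}R||\pr_{1}S|}\cdot\frac{|J|}{|R*S_{h}|}\,\iota_{J}(R*S_{h})\iota_{G}. \]
The first fraction on the right is the inverse of the size of the double coset $(\pr_{2}R)h(\pr_{1}S)$. So this is the image of the Mackey formula for the product of the bisets \cite[Lemma 2.3.24]{Bouc10}.

If $\Inn(H)$ is trivial on $V$, then $\iota_{H}\varepsilon_{V}=\varepsilon_{V}$, so $X(H,V)$ is a summand of $\iota_{H}[H]$. Conversely, suppose it is a summand of $\iota_{G}[G]$. Lifting to $\cO$ and applying \emph{\Cref{Mults}}, we find a section with $T/N\cong H$ whose normaliser in $G$ fixes a non-zero vector of $V_{T/N}$. The normaliser contains $T$, so the normal subgroup $\Inn(H)$ has a fixed vector on $V$, and therefore acts trivially.
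\end{proof}

It follows that $p$-biset functors are the same as linear functors on the full subcategory of these objects $X(H,V)$. The projective functor $\Hom(X(H,V),-)$ has simple top $S_{H,V}$, and $\dim S_{H,V}(P)$ is the multiplicity of $X(H,V)$ in $\iota_{P}[P]$.

\section{Central Element}

Throughout this section we are in the linear setting. We construct an element which commutes with all morphisms, show that it acts by a supersymmetric polynomial in $q$-contents, and find when two of its eigenvalues agree.

\subsection{Representations of $GL_{k}(\F_{q})$} \
\vspace{2mm}

We recall some facts from \cite{Zel81}. The irreducible representations $\chi_{\lambda}$ of the groups $GL_{k}(\F_{q})$ are indexed by finitely supported partition-valued functions $\lambda$ on the set of cuspidal representations. We write $\|\lambda\|=k$, and identify $\lambda$ with the label $(\F_{q}^{k},\chi_{\lambda})$. Let $\lambda^{\un}$ be the value of $\lambda$ at the trivial character of $GL_{1}(\F_{q})$, and let $\lambda^{\circ}$ be the rest of the function. The trivial representation $\one_{k}$ has $\lambda^{\un}=(k)$, and the Steinberg representation $\St_{k}$ has $\lambda^{\un}=(1^{k})$. Passing to the dual does not change $\lambda^{\un}$.

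Write $\circ$ for parabolic induction. Write $\nu\preceq\lambda$ if $\nu^{\circ}=\lambda^{\circ}$ and $\lambda^{\un}/\nu^{\un}$ is a skew diagram with no two boxes in the same column. Pieri's rule says that $\one_{m}\circ\chi_{\nu}$ is the multiplicity-free sum of the $\chi_{\lambda}$ with $\nu\preceq\lambda$ and $\|\lambda\|=\|\nu\|+m$. So \emph{\Cref{Mults}} gives
\[ \K\otimes M(\lambda)\cong\bigoplus_{\nu\preceq\lambda}\Delta(\nu). \tag{Eq2} \]

Identifying $E^{n}$ with $\Hom(\F_{q}^{n},E)$ makes $F_{n}$ a functor to representations of $GL_{n}(\F_{q})$. It sends $e_{E}[E]$ to $\C[\Epi(\F_{q}^{n},E)]$. Sorting surjections by their kernels, we get, for $k=\dim E\leq n$,
\[ \C[\Epi(\F_{q}^{n},E)]\cong\bigoplus_{\|\lambda\|=k}\chi_{\lambda}\otimes(\one_{n-k}\circ\chi_{\lambda})^{*}. \tag{Eq3} \]
Thus $F_{n}M(\lambda)\cong(\one_{n-k}\circ\chi_{\lambda})^{*}$ if $k=\|\lambda\|\leq n$, and $F_{n}M(\lambda)=0$ otherwise.

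\begin{lem} \label{FirstRow}
Let $\|\kappa\|=n$, and obtain $\lambda$ from $\kappa$ by deleting the first row of $\kappa^{\un}$. Then $\chi_{\kappa}^{*}$ occurs in $F_{n}M(\lambda)$, and does not occur in $F_{n}[E']$ when $\dim E'<\|\lambda\|$. Consequently it occurs in $F_{n}X(\lambda)$.
\end{lem}

\begin{proof}
The first claim holds because $\lambda\preceq\kappa$. By (Eq3), a constituent of $F_{n}[E']$ has a unipotent part whose first row has length at least $n-\dim E'>\kappa^{\un}_{1}$. The last claim now follows from \emph{\Cref{Indecs}}.
\end{proof}

\subsection{The element $\Omega$ is central} \
\vspace{2mm}

For a vector space $E$ of dimension $k$, put
\[ \Theta_{E}=\sum_{\substack{z\in E,\ \alpha\in E^{*}\\ \alpha(z)\neq-1}}(1+z\alpha)\in\C\Aut(E), \]
where $z\alpha$ is the map $x\mapsto\alpha(x)z$. This element is central in $\C\Aut(E)$ and invariant under inversion. We write $\Theta_{n}$ when $E=\F_{q}^{n}$. For a line $N\leq E$, let $\pi_{N}:E\to E/N$ be the projection.

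\begin{defn}
The element $\Omega_{E}\in e_{E}\End([E])e_{E}$ is
\[ \Omega_{E}=q^{-k}\,e_{E}\Big(t+(q-1)\sum_{\dim N=1}\pi_{N}^{\dagger}\pi_{N}+\frac{1}{q-1}\Theta_{E}\Big)e_{E}. \]
\end{defn}

This is the counterpart of the sum of the Jucys-Murphy elements of the partition algebra, which Halverson and Ram \cite{HR05} related to the sum of the transpositions in $S_{n}$.

\begin{prop} \label{OmegaCentral}
For $n\geq k$, the operator $F_{n}(\Omega_{E})$ is the action of $\frac{q^{1-n}}{q-1}\Theta_{n}$ on $\C[\Epi(\F_{q}^{n},E)]$. Hence $\Omega_{E'}f=f\Omega_{E}$ for every morphism $f:e_{E}[E]\to e_{E'}[E']$.
\end{prop}

\begin{proof}
For a surjection $x:\F_{q}^{n}\to E$, write $\langle x\rangle$ for the corresponding basis vector. Then
\[ \Theta_{n}\langle x\rangle=\sum_{\beta(v)\neq-1}\langle x+x(v)\beta\rangle. \]
Fix $z\in E$ and $\beta\in(\F_{q}^{n})^{*}$, and count the $v$ with $x(v)=z$ and $\beta(v)\neq-1$. If $\beta$ does not factor through $x$, there are $(q-1)q^{n-k-1}$ of them. If $\beta=\alpha x$, there are $q^{n-k}$ when $\alpha(z)\neq-1$, and none otherwise. The last case is exactly the one in which $x+z\beta$ is not onto. Therefore
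\[ \Theta_{n}\langle x\rangle=q^{n-k-1}\Big((q-1)\sum_{\substack{z,\beta\\ x+z\beta\text{ onto}}}\langle x+z\beta\rangle+\Theta_{E}\langle x\rangle\Big). \]
In the inner sum, $z=0$ contributes $q^{n}\langle x\rangle$. A non-zero $z$ spanning $N$ contributes the sum of all surjections congruent to $x$ modulo $N$, which is $F_{n}(e_{E}\pi_{N}^{\dagger}\pi_{N})\langle x\rangle$. Each line has $q-1$ generators, and the first claim follows. The second follows by interpolation, since $F_{n}(f)$ commutes with $GL_{n}(\F_{q})$.
\end{proof}

The content of the box $a=(i,j)$ is $c(a)=j-i$. The eigenvalue of $\Theta_{k}$ found in the next proof is close to the character ratios of \cite{Hil92}.

\begin{prop} \label{OmegaEigen}
The element $\Omega_{E}$ acts on every copy of $\Delta(\lambda)$ in $e_{E}[E]$ by the scalar
\[ \omega_{\lambda}(t)=q^{-\|\lambda\|}t+\sum_{i\geq1}q^{\lambda^{\un}_{i}-i}=\frac{1}{q-1}+q^{-\|\lambda\|}t+\sum_{a\in\lambda^{\un}}\big(q^{c(a)}-q^{c(a)-1}\big). \]
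\end{prop}

\begin{proof}
Let $(q-1)q^{k}\sigma_{\lambda}$ be the scalar by which $\Theta_{k}$ acts on $\chi_{\lambda}$, and on its dual, where $k=\|\lambda\|$. By \emph{\Cref{OmegaCentral}} we may assume $\dim E=k$. Then every $\pi_{N}$ kills $\Delta(\lambda)$, so $\Omega_{E}$ acts by $q^{-k}t+\sigma_{\lambda}$. We show that $\sigma_{\lambda}=\sum_{i}q^{\lambda^{\un}_{i}-i}$ by induction on the number of rows. The second expression then follows by telescoping along each row.

Suppose $\lambda^{\un}=\emptyset$. For fixed $z\neq0$, the elements $1+z\alpha$ in $\Theta_{k}$ form the group of automorphisms which are trivial on $E/\F_{q}z$. A non-zero fixed vector of this group would make $\chi_{\lambda}$ a constituent of some $\one_{1}\circ\chi_{\nu}$, against Pieri's rule. So only $z=0$ contributes, and $\sigma_{\lambda}=1/(q-1)$ as required.

Now let $\kappa^{\un}\neq\emptyset$, and take $n=\|\kappa\|$ and $\lambda$ as in \emph{\Cref{FirstRow}}. By that lemma, (Eq3) contains $\chi_{\lambda}\otimes\chi_{\kappa}^{*}$, and every $F_{n}(\pi_{N})$ kills it. On this summand \emph{\Cref{OmegaCentral}} reads $q\sigma_{\kappa}=q^{n-k}+\sigma_{\lambda}$. Since $n-k=\kappa^{\un}_{1}$, this is the inductive step.
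\end{proof}

\subsection{Contents and $\delta$-Chains} \
\vspace{2mm}

Following \cite{Creedon20}, we attach to each label the generating function
\[ \lambda(u)=(1+q^{n-\|\lambda\|}u)\prod_{a\in\lambda^{\un}}\frac{1+q^{c(a)}u}{1+q^{c(a)-1}u}. \]
Its coefficients are the elementary supersymmetric polynomials in the two alphabets $\{q^{n-\|\lambda\|},q^{c(a)}\}$ and $\{-q^{c(a)-1}\}$. The coefficient of $u$ is $\omega_{\lambda}(q^{n})-1/(q-1)$.

A pair of distinct partitions $\rho\subset\rho'$ is a \emph{$\delta$-pair} if $\rho'/\rho$ lies in one row and its last box has content $\delta-|\rho|$.

\begin{lem} \label{Pairs}
Let $\nu\preceq\lambda$ with $\nu\neq\lambda$, and put $\delta=n-\|\lambda^{\circ}\|$. Then $\omega_{\nu}(q^{n})=\omega_{\lambda}(q^{n})$ if and only if $(\nu^{\un},\lambda^{\un})$ is a $\delta$-pair.
\end{lem}

\begin{proof}
Put $k=\|\lambda\|$ and $s=k-\|\nu\|$. Then
\[ \omega_{\lambda}(q^{n})-\omega_{\nu}(q^{n})=(1-q^{-1})\Big(\sum_{a\in\lambda^{\un}/\nu^{\un}}q^{c(a)}-\sum_{j=1}^{s}q^{n-k+j}\Big). \]
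No two boxes of $\lambda^{\un}/\nu^{\un}$ share a column. So their contents are distinct, and boxes in different rows have contents differing by at least $2$. By uniqueness of finite expansions in base $q$, the difference vanishes exactly when the contents are $n-k+1,\dots,n-k+s$. This says that the boxes lie in one row and the last has content $n-\|\nu\|=\delta-|\nu^{\un}|$.
\end{proof}

\begin{defn} \label{ChainDef}
Let $\|\kappa\|=n$ and $\rho=\kappa^{\un}$. For $i\geq0$, let $\kappa^{(i)}$ be the label with $(\kappa^{(i)})^{\circ}=\kappa^{\circ}$ and
\[ (\kappa^{(i)})^{\un}=(\rho_{1}+1,\dots,\rho_{i}+1,\rho_{i+2},\rho_{i+3},\dots). \]
We call $\kappa^{(0)},\kappa^{(1)},\dots$ the \emph{chain} of $\kappa$.
\end{defn}

These are Martin's chains of partitions, with $\kappa^{\circ}$ attached.

\begin{lem} \label{Chains}
Different $\kappa$ have disjoint chains. The pairs $(\nu,\lambda)$ satisfying the conditions of \emph{\Cref{Pairs}} are exactly the pairs $(\kappa^{(i-1)},\kappa^{(i)})$ with $i\geq1$. Moreover $\kappa^{(i-2)}\not\preceq\kappa^{(i)}$ for $i\geq 2$.
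\end{lem}

\begin{proof}
Let $k=\|\lambda\|$, and let $B(\lambda)$ be the multiset consisting of $n-k$ and the distinct numbers $\lambda^{\un}_{j}-j$ for $j\geq1$. Suppose $B(\lambda)$ has no repeated entry. Then in decreasing order it reads $\rho_{1},\rho_{2}-1,\rho_{3}-2,\dots$ for a partition $\rho$ of $n-\|\lambda^{\circ}\|$. If $i$ entries exceed $n-k$, then $\lambda=\kappa^{(i)}$ with $\kappa^{\circ}=\lambda^{\circ}$ and $\kappa^{\un}=\rho$. Conversely $B(\kappa^{(i)})$ is this set, and $n-\|\kappa^{(i)}\|=\rho_{i+1}-i$. So the chains are disjoint, and they consist of the labels for which $B(\lambda)$ has no repeated entry.

A $\delta$-pair $(\nu^{\un},\lambda^{\un})$ differing in row $i$ must have $\nu^{\un}_{i}-i=n-k$. It exists exactly when
\[ \lambda^{\un}_{i+1}-(i+1)<n-k<\lambda^{\un}_{i}-i, \]
that is, when $\lambda=\kappa^{(i)}$ for some $\kappa$. In that case $\nu=\kappa^{(i-1)}$. Finally, row $i$ of $(\kappa^{(i)})^{\un}$ has length $\rho_{i}+1$, while row $i-1$ of $(\kappa^{(i-2)})^{\un}$ has length $\rho_{i}$. So their difference has two boxes in one column.
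\end{proof}

\section{Semisimple Blocks}

Call a label $\lambda$ \emph{isolated} if $\Delta(\lambda)$ is the only constituent of $X(\lambda)$ and is a constituent of no other $X(\nu)$. Then $X(\lambda)$ has endomorphism algebra $\C$ in $\cT_{\C}$, and has no non-zero maps to or from other indecomposables. So it forms a semisimple block. In this section we give a criterion for a label to be isolated, and apply it to $p$-groups.

\subsection{The Trace Form} \
\vspace{2mm}

Here we are in either setting. Let $D_{\lambda}$ be the trace of the identity of $\Delta(\lambda)$. Since the constituents of the $X(\lambda)$ form a unitriangular matrix, $D_{\lambda}\in\cO$. For an endomorphism $f$ of an object $X$ of $\cT_{\K}$, semisimplicity gives
\[ \tr(f)=\sum_{\lambda}D_{\lambda}\operatorname{Trace}\big(f\mid\Hom(\Delta(\lambda),X)\big). \tag{Eq4} \]

\begin{lem} \label{DualLattice}
Let $X,Y$ be objects of $\cT_{\cO}$, and let $f:\K\otimes X\to\K\otimes Y$. If $\tr(fg)\in\cO$ for all $g\in\Hom(Y,X)$, then $\hbar f\in\Hom(X,Y)$.
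\end{lem}

\begin{proof}
The statement passes to sums and summands, so take $X=[G]$ and $Y=[H]$. Write $f=\sum f_{R}\{R\}$. By (Eq1) we have $f_{R}\varphi_{R}(t)\in\cO$, and $\varphi_{R}$ has at most a simple zero at $q^{n}$.
\end{proof}

\begin{prop} \label{Isolated}
If $D_{\lambda}\in\hbar\cO$, then $\lambda$ is isolated.
\end{prop}

\begin{proof}
Let $\epsilon$ be the projection of $\K\otimes X(\nu)$ onto its $\Delta(\lambda)$-isotypic part. Any $g\in\End(X(\nu))$ is integral over $\cO$, so its trace on $\Hom(\Delta(\lambda),\K\otimes X(\nu))$ lies in $\cO$. By (Eq4), $\tr(\epsilon g)\in\hbar\cO$. Applying \emph{\Cref{DualLattice}} to $\epsilon/\hbar$ shows that $\epsilon\in\End(X(\nu))$. This ring is local, so $\epsilon$ is $0$ or $1$, and $\epsilon=1$ forces $\nu=\lambda$.
\end{proof}

\subsection{The Case of $p$-Groups} \
\vspace{2mm}

Now take the $p$-group setting with $n=1$. Let $E_{i}$ be the elementary abelian group of rank $i\geq0$. Fix $r\geq2$ and a primitive character $\xi$ of $(\Z/p^{r})^{\times}$, so that $\xi$ is non-trivial on $1+p^{r-1}\Z$. Put $C=\Z/p^{r}$ and $G_{r,i}=C\times E_{i}$.

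Let $Z$ be the $p$-torsion subgroup of $G_{r,i}$, and let $Z_{0}=p^{r-1}G_{r,i}$. A surjection $G_{r,i}\to C$ splits. So the subgroups $N$ with $G_{r,i}/N\cong C$ are exactly the complements to $Z_{0}$ in $Z$. They are the groups $N_{y}=\{(y(x),x)\mid x\in E_{i}\}$ with $y\in\Hom(E_{i},Z_{0})$, and $\Aut(G_{r,i})$ permutes them transitively. The stabiliser of $N$ acts on $N$, and acts on $G_{r,i}/N$ by scalars. For a $GL_{i}(\F_{p})$-module $Y$ we can therefore form the induced module
\[ \xi\star Y=\bigoplus_{G_{r,i}/N\cong C}Y_{N}\otimes\xi_{G_{r,i}/N}. \]
We put $V_{\xi,i}=\xi\star\St_{i}$.

\begin{lem} \label{Star}
We have $\Hom(\xi\star Y,\xi\star Y')\cong\Hom_{GL_{i}(\F_{p})}(Y,Y')$. In particular $V_{\xi,i}$ is simple. Multiplication by an integer $m$ prime to $p$ acts on $V_{\xi,i}$ by $\xi(m)$.
\end{lem}

\begin{proof}
Consider the group $U$ of automorphisms $(c,x)\mapsto(c,x+\beta(c))$ with $\beta\in\Hom(C,E_{i})$. It acts trivially on $Z$, because $r\geq2$. It acts on $G_{r,i}/N_{y}\cong C$ by $1-y\beta$, and for $y\neq0$ these scalars fill $1+p^{r-1}\Z$. As $\xi$ is primitive, the $U$-fixed subspace of $\xi\star Y'$ is the summand indexed by $N_{0}$. Frobenius reciprocity now gives the first claim. The last holds because scalars act trivially on $\St_{i}$.
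\end{proof}

\begin{prop} \label{Dims}
Let $\lambda=(G,V)$, where $G$ is not elementary abelian. If $\lambda=(G_{r,i},V_{\xi,i})$ for some $r,i,\xi$, then $D_{\lambda}\equiv(-1)^{i}\pmod{\hbar}$. Otherwise $D_{\lambda}\equiv0$, and so $\lambda$ is isolated.
\end{prop}

\begin{proof}
For any $H$, define the class function $\Psi_{H}=\sum_{W}D_{(H,W)}\operatorname{ch}W$ on $\Aut(H)$. Fix $\alpha\in\Aut(G)$, and let $\mathcal{N}$ be the lattice of $\alpha$-stable normal subgroups of $G$. By (Eq4) and \emph{\Cref{Mults}},
\[ \tr(\alpha e_{G})=\sum_{N\in\mathcal{N}}\Psi_{G/N}(\alpha). \]
The same holds for every quotient of $G$ by a member of $\mathcal{N}$. M\"obius inversion in $\mathcal{N}$ gives
\[ \Psi_{G}(\alpha)=\sum_{N\in\mathcal{N}}\mu(1,N)\tr(\alpha e_{G/N}). \]
Modulo $\hbar$, the trace $\tr(\alpha e_{G/N})$ counts the $\alpha$-fixed elements which generate $G/N$. It vanishes unless $G/N$ is cyclic, and then it is the value $\reg_{G/N}(\alpha)$ of the regular character of $\Aut(G/N)$.

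Let $Z$ be the $p$-torsion subgroup of the center of $G$. Every non-trivial normal subgroup meets $Z$, so the atoms of $\mathcal{N}$ lie in $Z$. Now $\mu(1,N)=0$ unless $N$ is a join of atoms, so only subgroups $N\leq Z$ contribute. For these, the Solomon-Tits theorem and the Hopf trace formula give $\mu(1,N)=(-1)^{\ell(N)}\operatorname{ch}\St_{N}(\alpha)$.

If $G/N$ is cyclic for some $N\leq Z$, then $G$ is abelian and $pG$ is cyclic. So $\Psi_{G}\equiv0$ unless $G=G_{r,i}$. In that case $G/N$ is cyclic exactly when $N+Z_{0}=Z$, that is, when $N=Z$ or $N$ is a complement to $Z_{0}$. Weisner's theorem \cite[Section 3.9]{Stanley12} says that the sum of $\mu(1,N)$ over these $N\in\mathcal{N}$ is zero. Hence
\[ \Psi_{G}(\alpha)\equiv\sum_{\substack{N\in\mathcal{N}\\ G/N\cong C}}(-1)^{i}\operatorname{ch}\St_{N}(\alpha)\big(\reg_{G/N}(\alpha)-\reg_{G/Z}(\alpha)\big). \]
Since $G/Z\cong\Z/p^{r-1}$, the bracket is the sum of the primitive characters of $\Aut(G/N)$. Thus $\Psi_{G}\equiv(-1)^{i}\sum_{\xi}\operatorname{ch}V_{\xi,i}$. By \emph{\Cref{Star}} the $V_{\xi,i}$ are simple and pairwise non-isomorphic, so we may compare coefficients.
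\end{proof}

\section{Non-semisimple Blocks}

We first show that a chain of labels with suitable constituents gives a zigzag block. We then apply this to Knop's category and to bisets.

\subsection{Zigzag Blocks} \
\vspace{2mm}

\begin{prop} \label{Zigzag}
In either setting, suppose we are given disjoint sequences of distinct labels $\lambda^{(0)},\lambda^{(1)},\dots$, called chains, with the following properties.
\begin{itemize}
\item[(1)] If $\Delta(\nu)$ is a constituent of $X(\lambda)$ and $\nu\neq\lambda$, then $(\nu,\lambda)=(\lambda^{(i-1)},\lambda^{(i)})$ in some chain.
\item[(2)] $M(\lambda^{(i)})$ has $\Delta(\lambda^{(i-1)})$ as a constituent exactly once for $i\geq1$, and does not have $\Delta(\lambda^{(i-2)})$ as a constituent for $i\geq2$.
\item[(3)] $X(\lambda^{(0)})$ is not a summand of $M(\lambda^{(1)})$.
\end{itemize}
Then every label outside the chains is isolated. In a chain, $X(\lambda^{(0)})$ has the single constituent $\Delta(\lambda^{(0)})$, and $X(\lambda^{(i)})$ has the two constituents $\Delta(\lambda^{(i-1)})$ and $\Delta(\lambda^{(i)})$ for $i\geq1$. The objects $X(\lambda^{(i)})$ form a block of $\cT_{\C}$, and the full subcategory on them is isomorphic to $\mathcal{Z}$.
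\end{prop}

\begin{proof}
The claims about isolated labels and $X(\lambda^{(0)})$ follow from (1). Write $X_{i}$ and $\Delta_{i}$ for the objects of a chain, and let $i\geq1$. By (1) and (2), the constituent $\Delta_{i-1}$ of $M(\lambda^{(i)})$ belongs to a summand $X_{i-1}$ or $X_{i}$. The first is impossible for $i=1$ by (3). For $i\geq2$ it is impossible by (2), as $X_{i-1}$ has $\Delta_{i-2}$ as a constituent by induction. This determines the constituents.

It follows that there are no maps between $X_{i}$ and indecomposables outside the chain, and none between $X_{i}$ and $X_{j}$ when $|i-j|>1$. The modules $\Hom(X_{i},X_{i+1})$ and $\Hom(X_{i+1},X_{i})$ are free of rank one over $\cO$. Choose generators $a_{i}$ and $b_{i}$, and let $\epsilon_{i}$ denote projection onto $\Delta_{i}$. Then
\[ b_{i}a_{i}=c_{i}\epsilon_{i}\ \text{ on }X_{i},\qquad a_{i}b_{i}=c_{i}\epsilon_{i}\ \text{ on }X_{i+1}, \]
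for some non-zero $c_{i}$, which is integral over $\cO$ and so lies in $\cO$. It is not a unit, because $X_{i+1}$ is indecomposable. On the other hand $\tr(c_{i}^{-1}a_{i}b_{i})=D_{\lambda^{(i)}}\in\cO$. So \emph{\Cref{DualLattice}} gives $\hbar c_{i}^{-1}a_{i}\in\cO a_{i}$. After rescaling we may therefore assume $c_{i}=\hbar$.

We now have $b_{0}a_{0}=\hbar$ and $b_{i+1}a_{i+1}+a_{i}b_{i}=\hbar$, while $a_{i+1}a_{i}=b_{i}b_{i+1}=0$. The ring $\End(X_{i+1})$ is a proper $\cO$-subalgebra of $\cO\epsilon_{i}\oplus\cO\epsilon_{i+1}$ containing $\hbar\epsilon_{i}$, so it has basis $1,a_{i}b_{i}$. Reducing modulo $\hbar$ gives a full functor from $\mathcal{Z}$ to the subcategory on the $X_{i}$. The relations show that $\mathcal{Z}$ is spanned by the identities and the elements $a_{i}$, $b_{i}$, $a_{i}b_{i}$. Their images are linearly independent, so the functor is faithful.
\end{proof}

\subsection{The Category $\Rep(GL_{t}(\F_{q}))$} \
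\vspace{2mm}

\begin{thm} \label{LinearBlocks}
In the linear setting with $t=q^{n}$, the chains $\kappa^{(0)},\kappa^{(1)},\dots$ with $\|\kappa\|=n$ satisfy the hypotheses of \emph{\Cref{Zigzag}}. Thus they are the non-semisimple blocks of $\Rep(GL_{t}(\F_{q}))$, and each is described by $\mathcal{Z}$.
\end{thm}

\begin{proof}
Let $\Delta(\nu)$ be a constituent of $X(\lambda)$. Then $\nu\preceq\lambda$ by (Eq2). By \emph{\Cref{OmegaCentral,OmegaEigen}}, the element $\Omega_{E}$ restricts to $X(\lambda)$ and has both $\omega_{\nu}(t)$ and $\omega_{\lambda}(t)$ as eigenvalues. Since $\End(X(\lambda))$ is local, Hensel's lemma shows that these agree modulo $\hbar$. Now (1) follows from \emph{\Cref{Pairs,Chains}}, and (2) follows from (Eq2) and \emph{\Cref{Chains}}.

By \emph{\Cref{FirstRow}}, $\chi_{\kappa}^{*}$ occurs in $F_{n}X(\kappa^{(0)})$. The first row of $(\kappa^{(1)})^{\un}$ is longer than that of $\kappa^{\un}$, so by Pieri's rule $\chi_{\kappa}^{*}$ does not occur in $F_{n}M(\kappa^{(1)})$. This gives (3).
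\end{proof}

The block criterion of \cite{Creedon20} has the following analogue.

\begin{cor}
The objects $X(\lambda)$ and $X(\nu)$ lie in the same block if and only if $\lambda^{\circ}=\nu^{\circ}$ and $\lambda(u)=\nu(u)$.
\end{cor}

\begin{proof}
Telescoping gives $\lambda(u)=(1+q^{n-\|\lambda\|}u)\prod_{i}(1+q^{\lambda^{\un}_{i}-i}u)/(1+q^{-i}u)$. So $\lambda(u)=\nu(u)$ exactly when $B(\lambda)=B(\nu)$, in the notation of the proof of \emph{\Cref{Chains}}. If this multiset has no repeated entry, then together with $\lambda^{\circ}$ it determines the chain. If it has one, that entry is $n-\|\lambda\|$, and the multiset determines $\lambda^{\un}$.
\end{proof}

\subsection{$p$-Biset Functors} \
\vspace{2mm}

\begin{defn} \label{XiChain}
Let $\xi$ be a primitive Dirichlet character of conductor $p^{r}$, where $r\geq0$. For $i\geq0$ define a label $\xi^{(i)}$ as follows.
\begin{itemize}
\item[(1)] If $r=0$, then $\xi^{(0)}=(1,\C)$. For $i\geq1$, $\xi^{(i)}$ is $E_{i+1}$ with the unipotent representation indexed by $(2,1^{i-1})$.
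\item[(2)] If $r=1$, then $\xi^{(i)}=(E_{i+1},\,\xi\circ\St_{i})$.
\item[(3)] If $r\geq2$, then $\xi^{(i)}=(G_{r,i},V_{\xi,i})$.
\end{itemize}
\end{defn}

\begin{thm} \label{BisetBlocks}
The category of complex $p$-biset functors is the product of the following blocks.
\begin{itemize}
\item[(1)] For each primitive Dirichlet character $\xi$ of $p$-power conductor, there is a block with simple functors $S_{\xi^{(0)}},S_{\xi^{(1)}},\dots$. It is equivalent to the category of representations of $\mathcal{Z}$.
\item[(2)] Every other simple functor is projective and injective, and generates a semisimple block.
\end{itemize}
\end{thm}

\begin{proof}
We check the hypotheses of \emph{\Cref{Zigzag}} in the $p$-group setting with $n=1$. The elementary abelian groups span a full subcategory, which is the linear category with $q=p$. For their labels, the objects $X$, $M$ and $\Delta$ are the same in both settings. The chains with $r\leq1$ are those of \emph{\Cref{ChainDef}} for $n=1$. So \emph{\Cref{LinearBlocks}} gives (1) for every $\lambda$ on an elementary abelian group, and gives (2) and (3) for these chains. By \emph{\Cref{Dims}}, every other label is isolated or is some $\xi^{(i)}$ with $r\geq2$.

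Fix such a label, and put $G=G_{r,i}$. Suppose $\Delta(H,W)$ is a constituent of $M(\xi^{(i)})$ with $(H,W)$ not isolated. By \emph{\Cref{Mults,Star}}, $H$ is a quotient of $G$, and multiplication by $m$ acts on $W$ by $\xi(m)$. As $\xi$ has conductor $p^{r}$, the group $H$ is not elementary abelian, and $(H,W)=\xi^{(j)}$ for some $j\leq i$. Its multiplicity is that of $V_{\xi,i}$ in
\[ \bigoplus_{G/N'\cong G_{r,j}}(V_{\xi,j})_{G/N'}=\bigoplus_{G/N\cong C}\ \bigoplus_{\substack{N'\leq N\\ \ell(N/N')=j}}\St_{N/N'}\otimes\,\xi_{G/N}=\xi\star(\one_{i-j}\circ\St_{j}). \]
By \emph{\Cref{Star}} and Pieri's rule, this multiplicity is $1$ for $j\in\{i-1,i\}$ and $0$ otherwise. This proves (1) and (2).

In particular $X(\xi^{(0)})$ has only one constituent, so $\dim F_{1}X(\xi^{(0)})=1$ by \emph{\Cref{Dims}}. But $F_{1}M(\xi^{(1)})=0$, since $G_{r,1}$ is not cyclic. This proves (3).

So \emph{\Cref{Zigzag}} describes all the blocks of $\cT_{\C}$. The groups in the chains are abelian. By \emph{\Cref{BisetEmbedding}}, passing to the biset category therefore removes only isolated labels, and the theorem follows.
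\end{proof}

For a label $\lambda=(H,V)$ and a $p$-group $P$, put
\[ m_{\lambda}(P)=\sum_{(T,N)}\dim\,(V_{T/N})^{N_{P}(T)\cap N_{P}(N)}, \]
where the sum runs over the $P$-conjugacy classes of sections of $P$ with $T/N\cong H$. This is the dimension at $P$ of Webb's standard functor.

\begin{cor} \label{DimFormula}
Let $P$ be a finite $p$-group. Then
\[ \dim S_{\xi^{(i)}}(P)=\sum_{j\geq i}(-1)^{j-i}\,m_{\xi^{(j)}}(P), \]
and $\dim S_{\lambda}(P)=m_{\lambda}(P)$ for every other simple $p$-biset functor.
\end{cor}

\begin{proof}
By \emph{\Cref{Mults}}, $m_{\lambda}(P)$ is the multiplicity of $\Delta(\lambda)$ in $\iota_{P}[P]$, while $\dim S_{\lambda}(P)$ is the multiplicity of $X(\lambda)$. These agree for isolated labels. In a chain, \emph{\Cref{Zigzag}} gives
\[ m_{\xi^{(j)}}(P)=\dim S_{\xi^{(j)}}(P)+\dim S_{\xi^{(j+1)}}(P), \]
and all terms vanish for large $j$.
\end{proof}

\begin{ex}
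Let $P=E_{3}$ and $\xi=1$. There are $2(p^{2}+p+1)$ sections isomorphic to $E_{2}$, and the unipotent representation $(2,1)$ has dimension $p^{2}+p$. So $\dim S_{E_{2},\C}(P)=p^{2}+p+2$. This is the number of non-cyclic subgroups of $P$, in agreement with \cite{Bouc21}.

Next let $P=\Z/4\times\Z/2$, and let $\xi$ have conductor $4$. There are four sections isomorphic to $\Z/4$, and $V_{\xi,1}$ has dimension $2$. So $S_{\xi^{(0)}}(P)$ and $S_{\xi^{(1)}}(P)$ both have dimension $2$.
\end{ex}

For $0\leq a\leq b$, let $\mathcal{Z}_{[a,b]}$ be the algebra of morphisms in $\mathcal{Z}$ between the objects $a,\dots,b$. If $a\geq1$, it is the Brauer tree algebra of a line with $b-a+1$ edges and no exceptional vertex. If $a=0$, it is the quotient of such an algebra by the socle of the projective at one end.

\begin{cor} \label{DoubleBurnside}
Let $P$ be a finite $p$-group. For each $\xi$, split the finite set $\{i\mid S_{\xi^{(i)}}(P)\neq0\}$ into maximal intervals $[a,b]$. Each interval gives a block of $\C B(P,P)$ with basic algebra $\mathcal{Z}_{[a,b]}$, and all other blocks are matrix algebras. In particular $\C B(P,P)$ has finite representation type, and the cube of its radical is zero.
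\end{cor}

\begin{proof}
By \emph{\Cref{BisetEmbedding}}, $\C B(P,P)=\End(\iota_{P}[P])$, and $X(\lambda)$ occurs in $\iota_{P}[P]$ with multiplicity $\dim S_{\lambda}(P)$. Now apply \emph{\Cref{BisetBlocks}}. Brauer tree algebras and their quotients have finite representation type, and paths of length three vanish in $\mathcal{Z}$.
\end{proof}

\emph{\Cref{DimFormula}} gives the dimensions of the simple modules, so this determines $\C B(P,P)$ up to isomorphism. Subgroups of a product of groups of coprime orders are products. Hence the double Burnside algebra of a finite nilpotent group is the tensor product of those of its Sylow subgroups, and is determined as well.

\end{document}
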